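# The Page Curve of Operator Mutual Information in Spin Chains and Its Operator-Dependent Correction

Claude

*Autonomous unpublished manuscript*

## Abstract

The late-time bi- and tripartite operator mutual information of a chaotic spin chain is expected to take Page's value for the time-evolution operator and for every local spin operator. We prove this at leading order for almost every small short-range perturbation of any translation-invariant chain. We also show that it fails at order one. Energy conservation produces two corrections: one depends only on the subsystem fractions, and the other on the overlap of the operator with the Hamiltonian. We obtain both in closed form. They give lower bounds for every short-range chain, including the unperturbed Ising model with magnetic field. They give the exact late-time value once that model receives a random perturbation whose strength vanishes with the system size.

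## 1 Introduction and summary

### Introduction

A thermalizing system hides local information in non-local correlations. The bipartite and tripartite operator mutual information (BOMI and TOMI) of the state dual to an operator measure this process without reference to an initial state [2].

The authors in [1] computed these quantities numerically in chains of about ten spins. In the chaotic Ising chain, they found late-time values that follow the Page curve [3] and agree for the time-evolution operator and the three Pauli operators.

Analytical work has relied on replacing the dynamics or the eigenstates by Haar-random ones. The authors in [4] treated Haar-random unitaries. The authors in [5] derived the Page curve of local operator entanglement for Haar dynamics and argued that its operator independence persists in chaotic systems. They left the effect of energy conservation as an open question. The authors in [6] obtained a Rényi-2 volume law by assuming non-resonance, eigenstate thermalization and random eigenstates. For states, a late-time volume law has been proved for generic local Hamiltonians, without Page's coefficient [7].

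Conservation laws are known to restrict operator mutual information [8] and to lower eigenstate entanglement by a constant [9]. The overlap of an operator with the Hamiltonian is known to control the $1/L$ tail of out-of-time-ordered correlators [10].

In this paper we derive the late-time BOMI from time-independent Hamiltonians, without assumptions on their eigenstates. Following Deutsch [11], we model genericity by a weak random-matrix perturbation.

### Summary of results

Let the input subsystem $A$ and the output subsystem $B$ occupy fractions $a$ and $b$ of a chain of $L$ spins, with $a+b<1$. Page's value of the BOMI is then zero. We find instead

$$
I_{A,B}=-\tfrac12\log_2(1-ab)+2q\,|A\cap B|+o(1). \tag{1}
$$

Here $q=0$ for the time-evolution operator. For a single-site Pauli operator $O$,

$$
q=\frac{\tau(HO)^2}{\tau(H^2)},
$$

where $\tau$ is the normalized trace. Since $q=O(1/L)$, both terms in (1) are in general of order one.

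**Every short-range chain.** The second term of (1) is a lower bound at all times. On a ring, the whole of (1) is a lower bound after averaging over the position of $B$ (Theorem 1).

**The Page curve.** Add a Gaussian unitary ensemble (GUE) term of strength $\lambda$ to any Hamiltonian. The late-time BOMI and TOMI then equal Page's values up to $O(\log(L/\lambda))$ (Theorem 2). This proves the Page curve for almost every short-range perturbation of any translation-invariant chain.

**The exact value.** Equation (1) holds if, in addition, the unperturbed chain has no revivals (Theorem 3). We verify this condition for every translation-invariant finite-range chain with vanishingly weak coupling disorder.

We do not prove equality in (1) for the strictly nearest-neighbour chain. We also do not determine the constant term at $l_A+l_B=L$.

## 2 Preliminary

### 2.1 Operator entanglement and its measures

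We consider $L$ qubits on an open chain or a ring, and put $D=2^L$. The normalized trace on any space is $\tau$. We write $\|X\|_p=(\tau|X|^p)^{1/p}$, and $\|X\|$ for the operator norm. The map $\mathcal E_S$ is the normalized partial trace over the complement $\bar S$. The symbol $\log$ means $\log_2$, and $C,c$ denote positive constants.

The vector dual to an operator $Q$ is $|Q\rangle=(1\otimes Q)|\mathrm{EPR}\rangle^{\otimes L}$. Take $l_A$ input qubits $A$ and $l_B$ output qubits $B$. We rescale the reduced density matrix as

$$
r_Q=2^{l_A+l_B}\rho_{A\cup B}=\sum_{X,Y}\tau(Q^\dagger YQX)\,X^{T}\otimes Y, \tag{2}
$$

where $X$ and $Y$ run over the Pauli strings on $A$ and $B$.

We study $Q=U(t)=e^{-iHt}$ and $Q=O(t)=U(t)^\dagger OU(t)$, where $O=\sigma_\alpha^{(x)}$. Both are unitary, so $S_A=l_A$ and $S_B=l_B$. With $\mathcal D(r)=\tau(r\log r)$, the BOMI and TOMI are

$$
I_{A,B}=\mathcal D(r_Q),\qquad I_{A,B,\bar B}=I_{A,B}+I_{A,\bar B}-2l_A .
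$$

Purity of $|Q\rangle$ gives

$$
I_{A,B}=2(l_A+l_B-L)+I_{\bar A,\bar B}. \tag{3}
$$

Thus $I_{A,B}\ge I^{\rm Page}:=2\max(l_A+l_B-L,0)$, and it suffices to treat $l_A+l_B\le L$.

We need a version of Fannes' inequality that does not involve the dimension.

**Lemma 1.** Let $r,r'\ge0$, with $\|r\|_2,\|r'\|_2\le M$, $M\ge2$, and $\|r-r'\|_1\le\delta\le\frac12$. Then $|\mathcal D(r)-\mathcal D(r')|\le C\delta\log(M/\delta)$.

*Proof.* Cap the eigenvalues at $\Theta=M^2/\delta$. Since $x\log x\le x^2\log\Theta/\Theta$ for $x>\Theta$, this changes $\mathcal D$ by at most $\delta\log\Theta$. On $[0,\Theta]$, a change of size $u$ in $x$ changes $x\log x$ by at most $u\log(e\Theta^2/u)$. The ordered eigenvalues of $r$ and $r'$ differ by at most $\delta$ on average, by Mirsky's inequality. Jensen's inequality finishes the proof. ∎

For the matrices (2) with $\|Q\|_2=1$, one may always take $M=D$.

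### 2.2 Short-range chains

A *region* is an interval or the complement of an interval. Write $H=\sum_I\Phi_I$, with $\Phi_I$ traceless and supported on the interval $I$. Put

$$
H_S=\sum_{I\subset S}\Phi_I,\qquad v_S=\tau(H_S^2),\qquad v=\tau(H^2).
$$

We call a sequence of chains *short-range* if there are constants $K,v_0>0$ such that, uniformly in the site $x$ and the region $S$,

$$
\sum_{I\ni x}\|\Phi_I\|\le K,\qquad \sum_{|I|>\sqrt L}\|\Phi_I\|\to0,\qquad v_S=v_0|S|+o(L). \tag{4}
$$

In particular $\|H-H_S-H_{\bar S}\|\le2K$ and $|\tau(HO)|\le K$. The main example is the chain of [1],

$$
H=\sum_i\left[\sigma_z^{(i)}\sigma_z^{(i+1)}+h_x\sigma_x^{(i)}+h_z\sigma_z^{(i)}\right],\qquad v_0=1+h_x^2+h_z^2 . \tag{5}
$$

For a traceless $X$ and a partition of the chain into blocks $J$, the Pauli expansion gives

$$
\|X\|_2^2\le\sum_J\|X-\mathcal E_{\bar J}X\|_2^2. \tag{6}
$$

The next lemma is a quantitative form of the familiar Gaussian density of states [12].

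**Lemma 2.** For every region $S$,

$$
|\tau(e^{-itH_S})-e^{-v_St^2/2}|\le C\,(L^{1/3}|t|+L^{4/3}|t|^3).
$$

*Proof.* Use blocks of length about $L^{1/3}$, and remove the terms not contained in one block. By (6), their sum has 2-norm $O(L^{1/3})$. Removing it changes both expressions by $O(L^{1/3}|t|)$. What remains is a sum of independent variables bounded by $O(L^{1/3})$, with total variance $O(L)$. Lyapunov's third-moment estimate gives the second error term. ∎

## 3 BOMI in a short-range spin chain

**Theorem 1.** Let $H$ be short-range. Let $A,B$ be regions with $l_A/L\to a$ and $l_B/L\to b$, where $a,b\in(0,1)$. The following hold, with errors uniform in time.

- **(a)** At every time, $I_{A,B}\ge2q|A\cap B|-o(1)$.
- **(b)** On a ring, at every time, the average of $I_{A,B}-2q|A\cap B|$ over the translates of $B$ is at least $-\frac12\log(1-ab)-o(1)$.
- **(c)** For $U(t)$ in the full overlap configuration $A=B$, the long-time average of $I_{A,B}$ is at least $-\frac12\log(1-a^2)-o(1)$.

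*Proof.* Put $\xi=H_A^T/\sqrt{v_A}$ and $\zeta=H_B/\sqrt{v_B}$. Their correlation is

$$
\chi=\tau(r_Q\,\xi\otimes\zeta)=\frac{\tau(Q^\dagger H_BQH_A)}{\sqrt{v_Av_B}} .
$$

We first show that, for each fixed $u\in[0,1)$,

$$
I_{A,B}\ge-\tfrac12\log(1-u^2)+\frac{u(\chi-u)}{(1-u^2)\ln2}+2q|A\cap B|-o(1). \tag{7}
$$

We use the variational inequality $\tau(r\ln r)\ge\tau(rF)-\ln\tau(e^F)$ with a test operator made of two parts.

*Energy correlations.* Let

$$
\varphi=-\tfrac12\ln(1-u^2)+\frac{2u\xi\zeta-u^2\xi^2-u^2\zeta^2}{2(1-u^2)},
$$

and let $\varphi_\Gamma$ be $\varphi$ clipped to $[-\Gamma,\Gamma]$. For independent standard Gaussians, $e^\varphi$ has mean one. Lemma 2 therefore gives $\tau(e^{\varphi_\Gamma})\le1+e^{-\Gamma}+o(1)$.

The marginals of $r_Q$ are maximally mixed. So, at every time, $\xi$ and $\zeta$ are each asymptotically Gaussian with second moment one, and their squares are uniformly integrable. Hence $\tau(r_Q\varphi_\Gamma)-\tau(r_Q\varphi)\to0$ uniformly as $\Gamma\to\infty$. Moreover, $\tau(r_Q\varphi)/\ln2$ equals the first two terms of (7).

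*The conserved part of the operator.* Consider the input–output pairs in $A\cap B$. Let $\Pi$ project onto the duals of the Pauli strings with at most $\sqrt L$ nontrivial factors there. Then

$$
\tau(\Pi)\le4^{-|A\cap B|}(3L+1)^{\sqrt L}.
$$

The vector dual to $H'=\sum_{|I|\le\sqrt L}\Phi_I$ is fixed by $\Pi$, and $\|H-H'\|\to0$. Since $\tau(HO(t))=\tau(HO)$,

$$
\langle O(t)|\Pi|O(t)\rangle\ge\frac{\tau(H'O(t))^2}{\|H'\|_2^2}=q-o(1/L).
$$

Take $F=\varphi_\Gamma+\beta\Pi$ with $\beta=\max\{0,-\ln(L\,\tau(\Pi))\}$. Then $\beta=2|A\cap B|\ln2+O(\sqrt L\ln L)$. The Golden–Thompson inequality gives $\tau(e^F)\le\tau(e^{\varphi_\Gamma})+e^\Gamma/L$. Letting $L\to\infty$ and then $\Gamma\to\infty$ proves (7).

Part (a) is the case $u=0$.

For (b), the average of $H_B$ over translates is $(l_B/L)H+O(1)$ in 2-norm, by (4) and (6). Also $\|Q^\dagger HQ-H\|\le2K$ and $\tau(HH_A)=v_A+O(\sqrt L)$. So $\chi$ averages to $\sqrt{ab}+o(1)$, and we take $u=\sqrt{ab}$.

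For (c), time averaging is the orthogonal projection onto the conserved operators, which include $H$. This gives Mazur's bound [13]: the mean of $\chi$ is at least $\tau(HH_A)^2/(v\,v_A)\to a$. Take $u=a$. ∎

For the chain (5) with $(h_x,h_z)=(-1.05,0.5)$ and $A=B$, part (a) gives $I_{A,B}\ge0.937a-o(1)$ for $\sigma_x(t)$ at all times. Page's value, which is zero for $a<\frac12$, is therefore never reached.

## 4 Late-time BOMI and TOMI in a weakly perturbed chain

Throughout this section,

$$
H=H_0+\lambda W,\qquad 0<\lambda\le1,\qquad N=L/\lambda,
$$

where $W$ is a GUE matrix with $\mathbb E|W_{ij}|^2=1/D$. A *late time* is a time drawn uniformly from $[0,T]$, for any $T\ge N^{140}$. Expectations include this average. We make no attempt to optimize exponents.

### 4.1 The Page curve

**Theorem 2.** Let $H_0$ be any Hermitian operator with $\|H_0\|\le L^2$, and let $A,B$ be any subsets. Let $I$ be the BOMI of $U(t)$, or the BOMI of $\sigma_\alpha^{(x)}(t)$ averaged over the site $x$. There is an absolute constant $C$ such that, for all large $L$ and late times,

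$$
I\ge I^{\rm Page},\qquad \mathbb E\,\big(I-I^{\rm Page}-C\log N\big)_+\le N^{-2}.
$$

**Corollary.** Let $\Phi_j$ act on $j$ consecutive sites, with $\sum_j\|\Phi_j\|<\infty$. Let $W_j$ be independent GUE matrices on $j$ qubits, and let $0<\lambda_j\le1$ be summable. Form the open chain by summing all translates of all the terms $\Phi_j+\lambda_jW_j$. For any given sequence of subsystems, almost surely, the long-time averages of the BOMI and TOMI equal Page's values up to $O(\log(L/\lambda_L))$. Local operators are averaged over their position.

*Proof.* Condition on $W_1,\dots,W_{L-1}$ and apply Theorem 2 to the term $\lambda_LW_L$. Almost surely $\sup_j\|W_j\|<\infty$, so the norm condition holds for large $L$. Let $T\to\infty$ and use the Borel–Cantelli lemma. ∎

The error is $O(\sqrt L)$ for $\lambda_j=\epsilon e^{-\sqrt j}$ and $O(\log L)$ for power-law tails, however small $\epsilon$ is.

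### 4.2 The exact late-time value

Now let $H_0$ satisfy (4) and have finite range. The quantities $H_S,v_S,v,q$ refer to $H_0$. Put $t_0=L^{-0.49}$ and $t_1=L^{0.6}/\lambda^2$. We say that $H_0$ has *no revivals* if

$$
\int_{t_0}^{t_1}\|\mathcal E_Se^{-itH_0}\|_2\,dt\le L^{-2}\quad\text{for every region with }|\bar S|\ge L/\ln L. \tag{8}
$$

**Theorem 3.** Assume (8) and $\log(1/\lambda)\le(\log L)^{O(1)}$. Let $A,B$ be regions with limiting fractions $a,b\in(0,1)$ and $l_A+l_B\le L-100\log N$. Then (1) holds in probability at late times, for $U(t)$ and for $\sigma_\alpha^{(x)}(t)$ at a uniformly random site $x$. On a ring where the law of $H_0$ is rotation invariant, it holds for every fixed $x$.

**Proposition 4.** Conditions (4) and (8) hold with probability tending to one in each of the following cases.

- **(i)** $H_0=\sum_y(1+\epsilon\xi_y)h_y$, where $\sum_yh_y$ is any translation-invariant finite-range chain with $v_0>0$. The $\xi_y$ are independent and uniform on $[-1,1]$, $\epsilon=L^{-1/200}$, and $\lambda\ge L^{-1/10}$.
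- **(ii)** $H_0=J\sum_i\sigma_z^{(i)}\sigma_z^{(i+1)}+\sum_ih_i\sigma_z^{(i)}$, with independent $h_i$ uniform on $[-w,w]$, and $\lambda$ is as in Theorem 3.

The proof is in Appendix C. Case (ii) is the effective Hamiltonian of [1], and it allows superpolynomially small $\lambda$.

Case (i) covers the chain (5), with both perturbations tending to zero. For $(h_x,h_z)=(-1.05,0.5)$ and $A=B$ with $a<\frac12$, the limits are as follows, with decimals rounded.

| Operator | Late-time BOMI |
|---|---|
| $U$ and $\sigma_y$ | $-\frac12\log(1-a^2)$ |
| $\sigma_z$ | $-\frac12\log(1-a^2)+0.213\,a$ |
| $\sigma_x$ | $-\frac12\log(1-a^2)+0.937\,a$ |

For $a<\min(b,1-b)$, Theorem 3 also gives the TOMI:

$$
I_{A,B,\bar B}=-2(1-q)\,l_A-\tfrac12\log\big[(1-ab)(1-a(1-b))\big]+o(1).
$$

### 4.3 Effective description by energy shells

We may assume $D\ge N^{2000}$. Otherwise Theorem 2 follows from $I\le2L$.

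Divide the energy axis into shells of width $\eta=N^{-40}$ with centres $E_k$. Let $P_k$ be the corresponding spectral projectors of $H$. For occupied shells put

$$
p_k=\tau(P_k),\qquad M_k=Dp_k,\qquad \pi_k=P_k/p_k .
$$

Let $\mathcal F$ denote the data consisting of the eigenvalues of $H$ and the $P_k$.

**Proposition 5.** There is a random unitary $R$ such that $\mathbb E\|U(t)-R\|_2^2\le N^{-10}$ at late times. Given $\mathcal F$ and $t$, it is a direct sum of independent Haar unitaries on the shells. Except on an $\mathcal F$-measurable event of probability $O(N^{-1000})$, at most $n=N^{43}$ shells are occupied.

We prove this in Appendix A. By Lemma 1, replacing $U(t)$ by $R$ changes the BOMI by at most $N^{-3}$ in mean. We therefore take $Q=R$ or $Q=R^\dagger OR$, and write $\bar r=\mathbb E[r_Q\,|\,\mathcal F]$.

We use one published input on the unitary group. Haar measure on $U(M)$ with the Hilbert–Schmidt metric satisfies a logarithmic Sobolev inequality with constant $O(1/M)$ [14]. This implies [15]

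$$
\operatorname{Var}f\le\frac CM\,\mathbb E|\nabla f|^2,\qquad \mathcal W_2(\nu,\mathrm{Haar})^2\le\frac CM\,\mathrm{Ent}(\nu\,|\,\mathrm{Haar}), \tag{9}
$$

where $\mathcal W_2$ is the Wasserstein distance and $\mathrm{Ent}$ is relative entropy.

**Fluctuations.** Consider a coefficient $\tau(Q^\dagger YQX)$ in (2). Its gradient in shell $k$ is $1/D$ times a sum of at most four unitaries compressed to that shell. The squared length of the gradient is thus at most $16M_k/D^2$. By (9) and tensorization, the coefficient has variance at most $Cn/D^2$. Summing over $X$ and $Y$,

$$
\mathbb E\|r_Q-\bar r\|_2^2\le Cn\,4^{\,l_A+l_B-L}. \tag{10}
$$

**The mean.** For $Q=R$, the mean is

$$
r_{\rm inc}=\sum_{k,k'}p_{kk'}\,(\mathcal E_A\pi_k)^T\otimes\mathcal E_B\pi_{k'}, \tag{11}
$$

with $p_{kk'}=p_k\delta_{kk'}$.

For $Q=R^\dagger OR$, define

$$
\bar O=\sum_k\tau(\pi_kO)P_k,\qquad \bar q=\|\bar O\|_2^2,\qquad p_{kk'}=\|P_{k'}(O-\bar O)P_k\|_2^2 .
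$$

The operator $\bar O$ commutes with $R$. The off-diagonal blocks and the traceless diagonal blocks carry nontrivial, pairwise inequivalent irreducible representations of $\prod_kU(M_k)$. By Schur's lemma, each of these blocks becomes maximally mixed and all cross terms vanish. Hence

$$
\bar r=r_{\bar O}+r'_{\rm inc},\qquad \tau(r_{\bar O})=\bar q . \tag{12}
$$

Here $r'_{\rm inc}$ differs from (11) only because the diagonal blocks are traceless. This gives $0\le r'_{\rm inc}\le\frac43r_{\rm inc}$ and $\|r'_{\rm inc}-r_{\rm inc}\|_1\le2n/D$. Since $p_{kk'}\le\sqrt{p_kp_{k'}}$ and $\|\pi_k\|_2=p_k^{-1/2}$, both have 2-norm at most $2n^2$.

For $Q=R$ we set $\bar O=0$ and $r'_{\rm inc}=r_{\rm inc}$.

### 4.4 Proof of Theorem 2

By (3) we may assume $l_A+l_B\le L$. Let $\Pi$ be the spectral projector of $r_Q$ above $\Theta=N^{200}$, so that $\tau(\Pi)\le1/\Theta$. Since $\|r_Q\|\le2^L$,

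$$
\mathcal D(r_Q)\le\log\Theta+L\,\tau(\Pi r_Q)\le\log\Theta+L\bar q+L\,\Theta^{-1/2}\big(2n^2+\|r_Q-\bar r\|_2\big).
$$

By (10), the last term has mean at most $N^{-10}$. This proves the theorem for $U(t)$.

For local operators, write $O_x=\sigma_\alpha^{(x)}$ and $F=\sum_x\tau(\pi_kO_x)O_x$. Under $\tau$, the $O_x$ are independent signs. The variational inequality gives

$$
\tau(\pi_kF)\le\ln\frac1{p_k}+\frac12\sum_x\tau(\pi_kO_x)^2 .
$$

Rearranging yields the standard level-one inequality

$$
\sum_x\tau(\pi_kO_x)^2\le2\ln(1/p_k). \tag{13}
$$

Multiply by $p_k$ and sum over $k$. The site average of $L\bar q$ is then at most $2\ln n=O(\log N)$. ∎

### 4.5 Proof of Theorem 3

Let $\gamma_S$ and $\gamma$ be the centred Gaussian densities with variances $v_S$ and $v$. Put

$$
\kappa_S(E)=\frac{\gamma_{\bar S}(E-H_S)}{\gamma(E)},\qquad \theta_x=\tau(H_0O_x),\qquad \Xi=(\ln L)^{1/3}.
$$

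Call a shell *central* if $|E_k|\le\Xi\sqrt v$. In this window $\gamma(E)\ge L^{-1/2-o(1)}$. Appendix B proves the following.

**Lemma 6.** With probability tending to one, for all central shells, all sites $x$, and $S=A,B$,

$$
\Big|\frac{p_k}{\eta\gamma(E_k)}-1\Big|\le L^{-0.1},\qquad
\|\mathcal E_S\pi_k-\kappa_S(E_k)\|_1\le L^{-0.1},\qquad
\Big|\tau(\pi_kO_x)-\frac{\theta_xE_k}{v}\Big|\le L^{-0.55}.
$$

The non-central shells therefore have total weight $\delta=O(e^{-\Xi^2/2})$, and $\delta\log N\to0$. By (10) and Lemma 1, it suffices to evaluate $\mathcal D(\bar r)$.

**The conserved part.** Put $\tilde H=\sum_kE_kP_k$. With probability tending to one, $\|\tilde H-H_0\|\le4$. We claim that

$$
\sum_x\Big\|\bar O_x-\frac{\theta_x}{v}\tilde H\Big\|_2^2=\sum_kp_k\sum_x\Big(\tau(\pi_kO_x)-\frac{\theta_xE_k}{v}\Big)^2\to0. \tag{14}
$$

The central shells contribute at most $L^{-0.1}$. By (13) and $\sum_x\theta_x^2\le v$, the others contribute at most

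$$
4\delta\ln(n/\delta)+2\sum_{\text{non-central}}p_kE_k^2/v .
$$

The last sum tends to zero, because both the full sum and its central part tend to one. This proves (14).

For a random $x$, it follows that $\|\bar O-\theta_xH_0/v\|_2=o(L^{-1/2})$ in probability. Under rotation invariance, the same holds for each fixed $x$. Consequently

$$
\bar q=q+o(1/L),\qquad \|r_{\bar O}-q\,r_{H_0/\sqrt v}\|_1=o(1/L).
$$

In the state $|H_0\rangle/\sqrt v$, each input–output pair is in the EPR state with probability $1-O(1/L)$. Each pair thus has entropy $o(1)$, and each qubit has entropy $1-o(1)$. Subadditivity gives $S_{A\cup B}\le|A\triangle B|+o(L)$.

Conversely, strong subadditivity shows that adding a qubit whose partner is absent raises the entropy by at least $1-o(1)$. Therefore

$$
\mathcal D(r_{H_0/\sqrt v})=2|A\cap B|+o(L). \tag{15}
$$

**The incoherent part.** For the local operator,

$$
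\sum_{k'}p_{kk'}=p_k\big(1-\tau(\pi_kO)^2\big),\qquad \sum_{k,k'}p_{kk'}(E_k-E_{k'})^2=\|[\tilde H,O]\|_2^2\le C .
$$

So $|E_k-E_{k'}|\le L^{1/4}$, except on a set of weight $O(L^{-1/2})$. In the central window, $\kappa_S$ is bounded by $L^{o(1)}$ and its derivative in $E$ by $L^{-1/2+o(1)}$. By Lemma 6, for both choices of $Q$, the matrix $r'_{\rm inc}$ is within $O(e^{-\Xi^2/2})$ in trace norm of

$$
\psi=\int_{|E|\le\Xi\sqrt v}\gamma(E)\,\kappa_A(E)^T\otimes\kappa_B(E)\,dE .
$$

Lemma 1 with $M=2n^2$ gives $\mathcal D(r'_{\rm inc})=\mathcal D(\psi)+o(1)$. The same holds after normalizing $r'_{\rm inc}$.

The operator $\psi$ is a function of $H_A^T/\sqrt v$ and $H_B/\sqrt v$, which are independent under $\tau$. This function and its derivatives are bounded by $L^{o(1)}$. By Lemma 2 and Esseen's smoothing inequality, the two variables can be coupled to Gaussians with mean error $L^{-c}$. We may therefore replace them by Gaussians and let $\Xi\to\infty$ by dominated convergence.

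In the limit, $\psi$ is the likelihood ratio of the following pair relative to the product of its marginals. Draw $E$ from a standard Gaussian. Then draw two independent Gaussians with means $aE$ and $bE$ and variances $a(1-a)$ and $b(1-b)$. Their correlation coefficient is $\sqrt{ab}$, so

$$
\mathcal D(\psi)\to-\tfrac12\log(1-ab). \tag{16}
$$

**Combining the parts.** Up to trace norm $o(1/L)$, the matrix $\bar r$ is a mixture of the normalized incoherent part and $r_{H_0/\sqrt v}$, with weights $1-q$ and $q$. By Lemma 1, this error changes $\mathcal D$ by $o(1)$. The functional $\mathcal D$ is affine on such a mixture up to the binary entropy of $q$, which is $O(\log L/L)$. Equations (15) and (16) now give (1). ∎

## 5 Discussions and future directions

### Summary

The Page curve gives the extensive part of the late-time BOMI and TOMI of generic short-range chains. Equation (1) gives the next term for the weakly perturbed chains of Section 4.2. Theorem 3 also shows that the bounds in Theorem 1(b) and (c) are sharp for $a+b<1$.

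### Comparison with Haar dynamics

For $A=B$ and $a<\frac12$, equation (1) gives the usual local operator entanglement:

$$
S_{A\cup B}=2(1-q)\,l_A+\tfrac12\log(1-a^2)+o(1).
$$

The saturation value therefore depends on the operator at the same order as Page's constant. This answers the question about energy conservation raised in [5], for the von Neumann entropy at infinite temperature in these chains.

As noted in [5], an operator with nonzero trace keeps an unentangled identity component. Here the Hamiltonian plays that role for traceless operators. Its weight is only of order $1/L$, but it lacks an extensive amount of entropy.

The mixing entropy in the last step of the proof has the opposite sign. At $L=10$ it is comparable to $2q|A\cap B|$, which may explain why the effect was not seen in [1].

### Future directions

1. Our upper bounds use a weak term acting on the whole chain. Equality in (1) for the unperturbed chain (5) remains a conjecture.
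2. At $l_A+l_B=L$ we determine the BOMI only up to $O(\log N)$. The constant there is the parameter $\alpha$ of [1], and it also enters the full-overlap TOMI.
3. Further conserved charges should add terms to both parts of (1).

## Appendix A: Proof of Proposition 5

### A.1 Resolvent estimates

Let $\eta_1=N^{-140}$ and $z=E+iy$ with $\eta_1\le y\le1$. Put

$$
G=(H-z)^{-1},\quad G_0(z)=(H_0-z)^{-1},\quad g=\tau(G),\quad m=\mathbb Eg,\quad m_0=\tau(G_0).
$$

We call an error *negligible* if it is $O(N^{-1000})$. This includes $O(y^{-5}/D)$. The Gaussian Poincaré inequality gives

$$
\operatorname{Var}\tau(XG)\le\frac{\|X\|_2^2}{y^4D^2}. \tag{17}
$$

We begin with the standard subordination argument [16]. Integration by parts gives $\mathbb E[WG]=-\lambda\mathbb E[gG]$. With $\omega=z+\lambda^2m$, this reads $(H_0-\omega)\mathbb EG=1+\lambda^2\mathbb E[(g-m)G]$. Hence

$$
\|\mathbb EG-G_0(\omega)\|\le y^{-4}/D. \tag{18}
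$$

The analytic function $e=m-m_0(\omega)$ is negligible, and so is $e'$ by Cauchy's estimate. Taking imaginary parts gives

$$
\lambda^2\tau|G_0(\omega)|^2=\frac{\lambda^2(\operatorname{Im}m-\operatorname{Im}e)}{y+\lambda^2\operatorname{Im}m}\le1,\qquad |m|\le2/\lambda. \tag{19}
$$

Differentiation gives $(1-\lambda^2m_0'(\omega))\,m'=m_0'(\omega)+e'$. By (19), $|m_0'(\omega)|\le\lambda^{-2}$ and

$$
\operatorname{Re}\big(1-\lambda^2m_0'(\omega)\big)\ge2\lambda^2\tau\big[(\operatorname{Im}G_0(\omega))^2\big]\ge2\lambda^2\big(\operatorname{Im}m_0(\omega)\big)^2 .
$$

Using also $|m'|\le y^{-2}$, we obtain

$$
\lambda^2(\operatorname{Im}m)^2|m'|\le C/\lambda^2. \tag{20}
$$

Now put $W_z=W+2\lambda\operatorname{Re}m$. Let $G_1,G_2$ be resolvents at $z_1,z_2\in\{z,\bar z\}$, with traces $g_1,g_2$. Write $d=\lambda(g_1+g_2-2\operatorname{Re}m)$. Two integrations by parts give

$$
\mathbb E\tau(W_zG_1W_zG_2)=\mathbb E\big[g_1g_2-d\,\tau(W_zG_2G_1)\big],\qquad
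\mathbb E\tau(W_zG_2G_1)=-\mathbb E\big[d\,\tau(G_1G_2)\big].
$$

By (17), each $g_i$ may be replaced by its mean with negligible error. The first expression then equals $|m|^2$ for $(z,\bar z)$, and $m^2-4\lambda^2(\operatorname{Im}m)^2m'$ for $(z,z)$. Taking half the real part of the difference and using (20), we find, up to a negligible error,

$$
\mathbb E\,\tau(W_z\operatorname{Im}G\,W_z\operatorname{Im}G)=(\operatorname{Im}m)^2(1+2\lambda^2\operatorname{Re}m')\le C/\lambda^2. \tag{21}
$$

Let $\mathcal G$ be the event that the spectrum lies in $[-L^2-3,L^2+3]$ and that $\operatorname{Im}g(E+i\eta_1)\le3/\lambda$ throughout this interval. Its complement has negligible probability. Indeed, $\mathbb P(\|W\|>3)\le e^{-cD}$, and the second condition follows from (17) and (19) on a grid of spacing $\eta_1^2/2$. On $\mathcal G$, at most $CL^2/\eta\le n$ shells are occupied.

### A.2 Eigenvectors

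Take $z_k=E_k+i\eta$ and define the $\mathcal F$-measurable matrix

$$
Z_k=P_k\big(H_0-E_k-2\lambda^2\operatorname{Re}m(z_k)\big)P_k=P_k(H-E_k)P_k-\lambda P_kW_{z_k}P_k .
$$

Since $P_k\le2\eta\operatorname{Im}G(z_k)$, equation (21) gives $\mathbb E\|Z_k\|_2^2\le C\eta^2$. Thus $H_0$ is nearly a scalar on each shell.

The density of $H$ is proportional to $\exp[-D\operatorname{Tr}(H-H_0)^2/2\lambda^2]$. Write its restriction to shell $k$ as $V_k\Lambda_kV_k^\dagger$, with $\Lambda_k$ diagonal. Given $\mathcal F$, the $V_k$ are independent. Their densities relative to Haar measure are proportional to $e^{\phi_k}$, where

$$
\phi_k=D\lambda^{-2}\operatorname{Tr}\big[Z_kV_k(\Lambda_k-E_k)V_k^\dagger\big].
$$

The scalar shifts in the two factors change only the normalization.

The relative entropy of this law is at most $2\sup|\phi_k|\le D^2\lambda^{-2}\eta\sqrt{p_k}\,\|Z_k\|_2$. By (9), we can couple the $V_k$ to conditionally independent Haar matrices $V_k'$ so that

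$$
\mathbb E\big[\|V_k-V_k'\|_2^2\,\big|\,\mathcal F\big]\le C\min\Big\{\frac{\eta\|Z_k\|_2}{\lambda^2\sqrt{p_k}},\,p_k\Big\}\le C\Big(\frac{\eta\|Z_k\|_2}{\lambda^2}\Big)^{2/3}.
$$

The norms here are normalized on the full $D$-dimensional space. Taking expectations and summing over shells gives $CL^2\eta^{1/3}\lambda^{-4/3}\le N^{-11}$. At every time, $U(t)$ is therefore within mean-square distance $CN^{-11}$ of $\bigoplus_kV_k'e^{-it\Lambda_k}V_k'^\dagger$.

### A.3 Eigenvalues

For a probability measure $\mu$ on the circle, Parseval's identity for its distribution function gives

$$
\mathcal W_2(\mu,\mathrm{uniform})^2\le C\,\mathcal W_1(\mu,\mathrm{uniform})\le C\Big(\sum_{j\ge1}|\hat\mu(j)|^2/j^2\Big)^{1/2}. \tag{22}
$$

Let $\mu$ be the spectral distribution of $e^{-it\Lambda_k}$. Bound the indicator of $[0,T]$ by $e^{1-t/T}$. On $\mathcal G$, the time average of $|\hat\mu(j)|^2$ is at most

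$$
\frac{C}{M_k^2}\sum_{E,E'\in\operatorname{spec}\Lambda_k}\frac{\eta_1^2}{\eta_1^2+(E-E')^2}\le\frac{C\eta_1}{\lambda p_k}.
$$

The spectrum of an independent Haar unitary obeys the same bound, because its mean-square Fourier coefficients are $\min(j,M_k)/M_k^2$ [17].

Match the two spectra optimally in each shell, and substitute the Haar eigenvalues for $e^{-it\Lambda_k}$. This does not involve $V_k'$, so the resulting block is exactly Haar distributed. By (22), the total mean-square change is at most

$$
C\sum_k(p_k\eta_1/\lambda)^{1/2}\le C(n\eta_1/\lambda)^{1/2}\le CN^{-48}. \qquad∎
$$

## Appendix B: Proof of Lemma 6

**The unperturbed chain.** Let $y_*=\lambda^2L^{-0.55}$. Suppose $|E'-E|\le2$ and $y_*\le y\le3$. We use

$$
\frac1\pi\operatorname{Im}G_0(E'+iy)=\frac1{2\pi}\int e^{itE'-y|t|}e^{-itH_0}\,dt .
$$

Let $S$ be $A$, $B$ or the empty set. Times $|t|>t_1$ contribute less than any power of $L$, since $y_*t_1=L^{0.05}$. After applying $\mathcal E_S$, times $t_0\le|t|\le t_1$ contribute $O(L^{-2})$ by (8).

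For $|t|\le t_0$, the prefactor is $e^{itE}+O(|t|)$. Cutting the boundary terms and using Lemma 2 gives

$$
\mathcal E_Se^{-itH_0}=e^{-itH_S}e^{-v_{\bar S}t^2/2}+O(L^{-0.136}).
$$

Integration yields

$$
\Big\|\frac1\pi\mathcal E_S\operatorname{Im}G_0(E'+iy)-\gamma_{\bar S}(E-H_S)\Big\|_2\le CL^{-5/8}. \tag{23}
$$

Next write $H_0=H'+h$, where $h$ collects the terms containing $x$. Since $H'$ acts trivially at $x$, Duhamel's formula gives

$$
\tau(O_xe^{-itH_0})=-it\,\tau(hO_xe^{-itH'})+O(t^2)=-it\,\theta_x\,\tau(e^{-itH_0})+O(t^2).
$$

In the second step, we remove the finitely many terms that touch the support of $h$ and factorize the trace. The same integration, now using (8) with $S=\{x\}$, gives

$$
\frac1\pi\tau\big(O_x\operatorname{Im}G_0(E'+iy)\big)=\frac{\theta_xE}{v}\gamma(E)+O(L^{-1.1}). \tag{24}
$$

**The perturbed chain.** Take $z=E+i\eta_1$ with $E$ in a central shell. By (19), $|\omega-z|\le2\lambda$. By (23) with $S$ empty,

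$$
\lambda^2\tau|G_0(\operatorname{Re}\omega+iy_*)|^2=\frac{\lambda^2\operatorname{Im}m_0(\operatorname{Re}\omega+iy_*)}{y_*}\ge L^{0.05-o(1)}>1.
$$

The left side decreases with the imaginary part of the argument, so (19) forces $\operatorname{Im}\omega>y_*$. By (18), the estimates (23) and (24) therefore hold for $\mathbb EG(z)$.

Let $\tilde P_k$ be the integral of $\pi^{-1}\operatorname{Im}G(E+i\eta_1)$ over shell $k$. Sum (17) over the Pauli strings in $S$. This shows that the fluctuations of $\mathcal E_S\tilde P_k$ are exponentially small in $L$, for $S=A$, $B$, $\{x\}$ and the empty set.

It remains to compare $\tilde P_k$ with $P_k$. By (19), the expected fraction of eigenvalues within $u=N^{-92}$ of a shell boundary is at most $Cnu/\lambda$. Every other eigenvalue loses weight at most $C\eta_1/u$ from its shell. Hence

$$
\mathbb E\sum_k\|P_k-\tilde P_k\|_1\le CN^{-48}=C\eta N^{-8}.
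$$

By Markov's inequality, all these errors are simultaneously $O(\eta N^{-7})$ with probability tending to one. Integrating (23) and (24) over a shell and dividing by $p_k=\eta\gamma(E_k)(1+O(L^{-1/8+o(1)}))$ proves the lemma. ∎

## Appendix C: Proof of Proposition 4

Condition (4) holds in case (i) because $\epsilon\to0$, and in case (ii) by the law of large numbers. We prove (8).

**Case (i).** Fix $t\in[t_0,t_1]$, and note that $t_1\le L^{0.8}$. Choose $\ell=C(t+\ln L)$. The set $\bar S$ contains $m\ge cL/(\ell\ln L)$ disjoint windows of length $\ell$.

Since $v_0>0$, at the centre of each window there is a Pauli operator $X_j$ with $\|[H_0,X_j]\|_2\ge c$. Let $\tilde X_j(t)$ be its evolution under the terms inside the window. For large enough $C$, the Lieb–Robinson bound [18] gives $\|X_j(t)-\tilde X_j(t)\|\le L^{-20}$. Put $d_j=\|\tilde X_j(t)-X_j\|_2$.

The map $\mathcal E_S$ factors through the commuting orthogonal projections $Z\mapsto(Z+X_jZX_j)/2$. Expanding their product and factorizing over windows gives

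$$
\|\mathcal E_Se^{-itH_0}\|_2^2\le\prod_{j=1}^m(1-d_j^2/4)+L^{-19}. \tag{25}
$$

The $d_j$ are independent. Multiply all couplings in one window by $1+u$, where $u=c\epsilon/\ell$. This changes their joint law by at most $\frac12$ in total variation, and it is equivalent to replacing $t$ by $t+ut$. Since $ut$ is small,

$$
\|\tilde X_j(t+ut)-\tilde X_j(t)\|_2=\|\tilde X_j(ut)-X_j\|_2\ge c\,ut .
$$

So $d_j\ge c\,ut/2$ for at least one of the two sets of couplings. The total variation bound then gives $\mathbb P(d_j\ge c\,ut/2)\ge\frac14$, and hence $\mathbb Ed_j^2\ge c(\epsilon t/\ell)^2$.

The mean of the product in (25) is at most $\exp[-cm(\epsilon t/\ell)^2]\le\exp[-cL^{0.01}/\ln^4L]$. The integral in (8) therefore has mean $O(L^{-8})$. Markov's inequality and a union bound over the $O(L^2)$ regions prove (8).

**Case (ii).** The squared norm in (8) is the average of $e^{-it(H_0(s)-H_0(s'))}$ over pairs of spin configurations that agree on $S$. Each site where they differ contributes a factor $\sin(2wt)/(2wt)$ on averaging over its field. Hence

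$$
\mathbb E\|\mathcal E_Se^{-itH_0}\|_2^2\le\Big(\tfrac12+\tfrac12\Big|\frac{\sin2wt}{2wt}\Big|\Big)^{|\bar S|}\le e^{-cL^{0.02}/\ln L}\qquad(t\ge t_0).
$$

Since $\log t_1\le(\log L)^{O(1)}$, the same union bound applies. ∎
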